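\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\rproj}[1]{\mathrm{proj}\textrm{-}{#1}}
\newcommand{\Step}[1]{\smallskip{\sc Step #1.}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Jac}{Jac}
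\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}

\title[Opposite Rings and Pictorsion Bases]{Morita Equivalence to the Opposite Ring over Pictorsion Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
First proved that a semilocal or $\Q$-finite ring that is Morita equivalent to its opposite is Morita equivalent to a ring with an anti-automorphism. We determine the base rings over which such a theorem holds. For a commutative ring $k$, it holds for all $k$-linear equivalences and all $k$-algebras that are module-finite modulo their radical if and only if $k$ is \emph{pictorsion}, i.e.\ every finite commutative $k$-algebra has a torsion Picard group. When $k$ is noetherian, linearity is not needed. Our positive result contains both cases of First's theorem. For $k$ finitely generated over $\Z$ or a field, we show that the same criterion governs module-finite algebras and reduces to a bound on $\dim k$. Over general base rings, we show that module-finite algebras do not suffice to detect the criterion.
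\end{abstract}

\maketitle

\section{Overview}

Fix a ring $R$ with center $C$ and an automorphism $\sigma$ of $C$. We study two of the conditions of \cite[\S2.2]{Fi15}, keeping their labels:
\begin{enumerate}
\item[(B)] Some $C$-algebra that is Morita equivalent to $R$ over $C$ has an anti-automorphism restricting to $\sigma$ on $C$.
\item[(C)] Some Morita equivalence between $R$ and $R^\op$ induces $\sigma$ on $C$.
\end{enumerate}
The implication (B)$\Rightarrow$(C) is formal. For Azumaya algebras and $\sigma=\id$, the converse follows from Saltman's Theorem \cite[Th.~3.1]{Sa78}. First \cite[Cor.~5.6]{Fi15} proved the converse for all $\sigma$ when $R$ is semilocal, and when $R$ is \emph{$\Q$-finite}, meaning that $R\otimes\Q$ is finite dimensional and $R\to R\otimes\Q$ has a finite kernel.

We extend First's theorem and find its exact range. Following Gabber, Liu and Lorenzini \cite{GLL15}, call a commutative ring $k$ \emph{pictorsion} if $\Pic(k')$ is torsion for every finite commutative $k$-algebra $k'$. Semilocal rings, $\Z$ and $\overline{\mathbb F}_p[t]$ are pictorsion, and there are noetherian pictorsion rings of every Krull dimension. Our results are as follows.
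\begin{enumerate}
\item[(1)] A commutative ring $k$ is pictorsion \emph{if and only if} (C)$\Rightarrow$(B) for all $k$-algebras $R$ with $R/\Jac(R)$ finite over $k$ and all $k$-linear $\sigma$. If the maximal spectrum of $k$ is noetherian, the equivalence also holds with $\sigma$ unrestricted (Theorem~\ref{TH:main}).
\item[(2)] We have (C)$\Rightarrow$(B) for all $\sigma$ whenever $R/\Jac(R)$ is a finite subdirect product of rings, each of which is semisimple or finite over a pictorsion ring with noetherian maximal spectrum (Theorem~\ref{TH:positive}). This covers semilocal rings and $\Q$-finite rings. It also covers finitely generated algebras of Gelfand--Kirillov dimension one over algebraic extensions of finite fields.
\item[(3)] Let $k$ be finitely generated over $\Z$ or over an algebraic extension of a finite field. Then (C)$\Rightarrow$(B) for all \emph{finite} $k$-algebras if and only if $\dim k\leq 1$. Over any other field, the condition is $\dim k\leq 0$ (Theorem~\ref{TH:finite}).
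\item[(4)] Two natural strengthenings of (1) are false. Linearity of $\sigma$ cannot be dropped for general $k$ (Example~\ref{EX:shift}). Also, there is a non-pictorsion ring $k$ such that (C)$\Rightarrow$(B) for all finite $k$-algebras and all $k$-linear $\sigma$ (Theorem~\ref{TH:exotic}).
\end{enumerate}
The algebras that prove the ``if'' part of (1) are not Morita equivalent to a ring with an anti-automorphism of any type. Thus the rings asked for in \cite[Question~1]{Fi15} exist over every base ring that is not pictorsion.

\medskip

The positive results follow First's plan of summing the orbit of $R$ under a duality. He shows that this orbit is finite, using the finiteness of the number of projective modules of a given rank. We show only that it is periodic locally, and then pass from local to global isomorphism by taking direct powers. Such passages were studied by Goodearl \cite{Go76}, Estes and Guralnick \cite{EG82}, and Guralnick \cite{Gu86}, who characterized the integrally closed domains whose finite algebras have power cancellation. Section~\ref{sec:pictorsion} adapts their methods, together with an argument from \cite{MB89,GLL15}. The counterexamples use a symmetry of order four, an idea taken from Scharlau's poset \cite{Sch75} as it is used in \cite[Ex.~8.1]{Fi15}.

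Sections~\ref{sec:dualities} and~\ref{sec:pictorsion} are preparatory. Section~\ref{sec:positive} proves (2), section~\ref{sec:counter} proves (1), and section~\ref{sec:finite} treats finite algebras. Section~\ref{sec:questions} records what remains open.

\medskip

{\bf Notation and conventions:} Rings are unital, $k$ is always commutative, and semisimple rings are artinian. An algebra is \emph{finite} if it is finitely generated (f.g.) as a module. We write $\rproj{R}$ for the category of f.g.\ projective right $R$-modules and $\Max(R)$ for the set of maximal two-sided ideals. Picard groups are written additively. A commutative ring is \emph{connected} if it has exactly two idempotents.

\section{Dualities}\label{sec:dualities}

This section restates (B) and (C) in the form we shall use. Throughout, $C=\Cent(R)$.

A \emph{duality} of $R$ is a contravariant additive equivalence $D:\rproj{R}\to\rproj{R}$. Its \emph{type} is the automorphism $\sigma$ of $C$ with $D(c\cdot\id_P)=\sigma(c)\cdot\id_{DP}$. A module $M\in\rproj{R}$ is a progenerator when every object is a summand of a power of $M$, so $D$ preserves progenerators. We say that $D$ \emph{fixes} $M$ if $DM\cong M$. The next statement is \cite[Pr.~4.3]{Fi15} in other words.

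\begin{prp}\label{PR:criterion}
Condition {\rm(C)} holds if and only if $R$ has a duality of type $\sigma$. Condition {\rm(B)} holds if and only if some duality of type $\sigma$ fixes a progenerator.
\end{prp}

\begin{proof}
Composing with $\Hom_R(-,R)$ turns dualities into equivalences $\rproj{R}\to\rproj{R^\op}$ and back. If $DM\cong M$, then $D$ induces an anti-automorphism of $\End_R(M)$ of type $\sigma$. Conversely, let $M$ be a progenerator and let $\alpha$ be an anti-automorphism of $S=\End_R(M)$. Then $\Hom_S(-,S)$, with the right action $f\cdot s=\alpha^{-1}(s)f$, is a duality of $S$ of type $\alpha|_C$ that fixes $S$. Transport it along the equivalence $\rproj{S}\to\rproj{R}$ sending $S$ to $M$.
\end{proof}

Assume that all simple quotients of $R$ are artinian. For $P\in\rproj{R}$, put
\[
\mu_P(\fM)=\length(P/P\fM)\qquad(\fM\in\Max(R)).
\]

\begin{lem}\label{LM:permutation}
A duality $D$ of type $\sigma$ determines a permutation $\fM\mapsto\fM^D$ of $\Max(R)$ such that $\fM^D\cap C=\sigma(\fM\cap C)$ and $\mu_{DP}(\fM^D)=\mu_P(\fM)$ for all $P$.
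\end{lem}

\begin{proof}
The ideals $I$ of $R$ correspond to the ideals $\Hom_R(P,QI)$ of the category $\rproj{R}$. The latter are permuted by $D$, which gives a lattice automorphism $I\mapsto I^D$ and anti-isomorphisms $\End(P/PI)\to\End(DP/(DP)I^D)$. Now, $\mu_P(\fM)$ is the length of the ring $\End(P/P\fM)$, and $c\in C$ lies in $I$ exactly when it acts as zero on every $P/PI$.
\end{proof}

Let $T$ be a $k$-algebra generated by $d$ elements as a module. By Nakayama's Lemma, each $\fM\in\Max(T)$ lies over some $\fm\in\Max(k)$. We have $\dim_{k/\fm}T/\fM\leq d$, and at most $d$ maximal ideals lie over each $\fm$. Furthermore, a morphism in $\rproj{T}$ that is bijective modulo every $\fM$ is bijective.

\begin{lem}\label{LM:linear-period}
Let $R$ be a $k$-algebra with $R/\Jac(R)$ finite over $k$. Let $D$ be a duality such that some positive power of its type is $k$-linear. Then there is $n\geq1$ such that $\mu_{D^nP}=\mu_P$ for all $P\in\rproj{R}$.
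\end{lem}

\begin{proof}
A power of $\fM\mapsto\fM^D$ preserves the fibers of $\Max(R)\to\Max(k)$. These have bounded size, so the permutation has finite order.
\end{proof}

\section{Pictorsion Rings}\label{sec:pictorsion}

Our goal here is to show that over a pictorsion base, $\mu_P$ determines $P$ up to taking direct powers. We begin with known examples; see \cite[\S8]{GLL15} for more. One of the examples given there is the localization $k(x)$ of $k[x]$ at the primitive polynomials, for arbitrary $k$. (A polynomial is \emph{primitive} if its coefficients generate the unit ideal.)

\begin{lem}\label{LM:examples}
The ring $k$ is pictorsion if it is semilocal or zero-dimensional. It is also pictorsion if its residue field at every prime ideal is algebraic over $\Q$ or has transcendence degree at most $1$ over a finite field.
\end{lem}

\begin{proof}
Each hypothesis passes to finite algebras, and the first two force $\Pic=0$. The third makes the ring a directed union of f.g.\ rings of dimension at most $1$. These have finite Picard groups, by the finiteness of class numbers and the conductor sequence, and $\Pic$ commutes with directed unions.
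\end{proof}

\begin{lem}\label{LM:primitive}
Let $k$ be pictorsion and let $f\in k[x_1,\dots,x_r]$ be primitive. Then there are a commutative $k$-algebra $k'$, free of finite positive rank, and $a\in k'^r$ such that $f(a)\in k'^\times$.
\end{lem}

\begin{proof}
For large $e$, the substitution $x_j=t^{e^{j-1}}$ preserves the coefficients of $f$, so we may assume $f\in k[t]$. Choose $d>\deg f$ and put $F(s,t)=s^df(t/s)$. The subscheme $Z=V(F)$ of $\mathbb{P}^1_k$ contains $V(s)$. It is proper and quasi-finite over $k$, hence finite. Thus $\calO_Z(N)$ is trivial for some $N\geq d$. The primitive form $F$ is not a zero-divisor and $H^1(\mathbb P^1_k,\calO(N-d))=0$, so a trivializing section lifts to a form $G(s,t)$ of degree $N$. Since $V(G)\cap Z=\emptyset$, the coefficient of $t^N$ in $G$ is a unit, and $f$ is invertible in $k'=k[t]/(G(1,t))$.
\end{proof}

\begin{lem}\label{LM:lifting}
Let $T$ be semisimple or a finite algebra over a pictorsion ring $k$. Let $I$ be an ideal of $T$, and let $P,Q\in\rproj{T}$ satisfy $\mu_P=\mu_Q$. For every isomorphism $\vphi:P/PI\to Q/QI$, there is $N\geq1$ such that $\vphi^{\oplus N}$ lifts to an isomorphism $P^N\to Q^N$.
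\end{lem}

\begin{proof}
If $T$ is semisimple, then $I$ is a direct factor and we can take $N=1$.

In the other case, lift $\vphi$ to $h_0:P\to Q$. Fix $\fm\in\Max(k)$. Apply the semisimple case to the largest semisimple quotient of $T/\fm T$ and the image of $I$ in it. As $P$ is projective, we obtain $h\in\Hom_T(P,QI)$ such that $h_0+h$ is bijective over that quotient, and hence onto modulo $\fm$. Its cokernel is finite over $k$, so it vanishes on a neighborhood of $\fm$. By quasi-compactness, there are $h_1,\dots,h_r\in\Hom_T(P,QI)$ such that for every $\fm$, some $h_0+h_j$ is onto modulo $\fm$.

Let $\fa\subseteq k[x_1,\dots,x_r]$ be the annihilator of the cokernel of
\[
h(x)=h_0+\textstyle\sum_jx_jh_j:P[x_1,\dots,x_r]\to Q[x_1,\dots,x_r].
\]
For every $\fm$, this f.g.\ module vanishes at a maximal ideal containing $\fm[x_1,\dots,x_r]$. Hence the coefficients of the elements of $\fa$ generate the unit ideal. Adding finitely many of these elements, multiplied by widely spaced powers of $x_1$, we get a primitive $f\in\fa$.

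Take $k'$ and $a$ as in Lemma~\ref{LM:primitive}, and let $N$ be the rank of $k'$. Then $h(a):P\otimes_kk'\to Q\otimes_kk'$ is onto. A $k$-basis of $k'$ turns it into a surjection $P^N\to Q^N$ lifting $\vphi^{\oplus N}$. It is bijective because $\mu_P=\mu_Q$.
\end{proof}

\begin{prp}\label{PR:power}
Let $I_1,\dots,I_t$ be ideals of $R$ whose intersection lies in $\Jac(R)$. Suppose that each $R/I_j$ is semisimple or finite over a pictorsion ring. Then the simple quotients of $R$ are artinian, and $\mu_P=\mu_Q$ implies $P^N\cong Q^N$ for some $N\geq1$.
\end{prp}

\begin{proof}
Every maximal ideal contains some $I_j$, which gives the first claim. Put $I=I_1\cap\dots\cap I_{j-1}$, with $I=R$ for $j=1$. Suppose that, after replacing $P$ and $Q$ by powers, we have an isomorphism modulo $I$. Reduce it modulo $I+I_j$, and lift a power of the result to $R/I_j$ by Lemma~\ref{LM:lifting}. Since $P$ is projective,
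\[
P/P(I\cap I_j)=P/PI\times_{P/P(I+I_j)}P/PI_j,
\]
and likewise for $Q$. So the two isomorphisms glue to one modulo $I\cap I_j$. By induction, we reach an isomorphism modulo an ideal contained in $\Jac(R)$, and this lifts to $R$.
\end{proof}

\section{Fixed Progenerators}\label{sec:positive}

We now prove the positive results. A duality of arbitrary type may have infinite orbits on $\Max(R)$, so we need a substitute for Lemma~\ref{LM:linear-period}.

\begin{lem}\label{LM:finitely-many}
Let $T$ be a finite $k$-algebra and assume that the space $\Max(k)$ is noetherian. Then only finitely many distinct functions on $\rproj{T}$ occur among the functions
\[
\rho_\fM:P\mapsto\mu_P(\fM)/\mu_T(\fM)\qquad(\fM\in\Max(T)).
\]
\end{lem}

\begin{proof}
Any homomorphism from $T$ to a simple artinian ring $S$ gives a function $P\mapsto\length(P\otimes_TS)/\length(S)$. It does not change when we compose with a homomorphism from $S$ to another simple artinian ring, because a power of $P\otimes_TS$ is free.

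By noetherian induction, we may assume that $k$ is a domain with $\Jac(k)=0$, and it suffices to treat the ideals $\fM$ not containing some fixed $0\neq f\in k$. Choose a finite extension $F'$ of the fraction field of $k$ such that $T\otimes_kF'$ modulo its radical is $\prod_j\mathrm{M}_{n_j}(F')$. For a suitable $f$, the module $T[1/f]$ is free over $k[1/f]$, and there is a finite $k[1/f]$-subalgebra $k'\subseteq F'$ such that the quotient map restricts to a surjection
\[
T\otimes_kk'\to\textstyle\prod_j\mathrm{M}_{n_j}(k').
\]
Its kernel is nilpotent, since $T\otimes_kk'$ embeds in $T\otimes_kF'$. As $k'$ is a domain, the extension of $P$ to $\mathrm{M}_{n_j}(k')$ corresponds to a projective $k'$-module of constant rank $r_j(P)$.

Let $\fM$ lie over $\fm\not\ni f$, and let $\kappa$ be the residue field of a maximal ideal of $k'$ over $\fm$. The nonzero ring $(T/\fM)\otimes_{k/\fm}\kappa$ is a quotient of $T\otimes_k\kappa$, so it maps onto some $\mathrm{M}_{n_j}(\kappa)$. Therefore $\rho_\fM=r_j/n_j$.
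\end{proof}

\begin{thm}\label{TH:positive}
Let $D$ be a duality of $R$ of type $\sigma$. Assume one of the following:
\begin{enumerate}
\item[(i)] There are ideals $I_1,\dots,I_t$ with $\bigcap_jI_j\subseteq\Jac(R)$ such that each $R/I_j$ is semisimple or finite over a pictorsion ring with noetherian maximal spectrum.
\item[(ii)] $R$ is an algebra over a pictorsion ring $k$, the ring $R/\Jac(R)$ is finite over $k$, and some positive power of $\sigma$ is $k$-linear.
\end{enumerate}
Then $D$ fixes a progenerator. In particular, {\rm(C)}$\Rightarrow${\rm(B)} in both cases.
\end{thm}

\begin{proof}
We claim that $\mu_{D^nR}=\mu_R$ for some $n\geq1$. In case (ii), this is Lemma~\ref{LM:linear-period}. In case (i), Lemma~\ref{LM:finitely-many} gives a finite set $\Sigma\subseteq\Max(R)$ such that every $\mu_P$ is determined by its restriction to $\Sigma$. The function $\mu_R$ is bounded, and by Lemma~\ref{LM:permutation}, all the functions $\mu_{D^iR}$ have the same set of values. Hence $\mu_{D^aR}=\mu_{D^bR}$ for some $0\leq a<b$. Applying Lemma~\ref{LM:permutation} again, we may take $n=b-a$.

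The progenerator $M=\bigoplus_{i=0}^{n-1}D^iR$ now satisfies $\mu_{DM}=\mu_M$. By Proposition~\ref{PR:power}, $D$ fixes $M^N$ for some $N\geq 1$.
\end{proof}

\begin{remark}
Hypothesis (i) is clear for semilocal rings, and it holds for $\Q$-finite rings as well. Indeed, by \cite[Lm.~5.3]{Fi15}, such a ring is, modulo a nilpotent ideal, the product of a finite semisimple ring and a subring $\Lambda$ spanning a finite dimensional semisimple $\Q$-algebra $E$. The center $Z$ of $\Lambda$ is noetherian by the Krull--Akizuki Theorem and pictorsion by Lemma~\ref{LM:examples}.

It is known that $\Lambda$ is finite over $Z$; here is a short proof. Since $E$ is Azumaya over its center, we can write $x=\sum_je_j\lambda_j(x)$ for all $x\in E$, where $e_j\in\Lambda$ and each $\lambda_j:E\to\Cent(E)$ has the form $x\mapsto\sum_ia_ixb_i$. Clearing denominators gives $n\Lambda\subseteq\sum_je_jZ$ for some $n\geq1$, and $\Lambda/n\Lambda$ is a finite group.
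\end{remark}

The noetherian assumption in (i) cannot be removed.

\begin{example}\label{EX:shift}
Consider sequences $(x_n)_{n\in\Z}$ with $x_n\in\Q$ for $n<0$ and $x_n\in\mathrm{M}_2(\Q)$ for $n\geq0$. Let $R$ consist of those that are eventually constant in both directions, and whose limits satisfy $x_-\in\Z$ and $x_+\in x_-+2\mathrm{M}_2(\Z)$. The center $k$ of $R$ consists of the scalar sequences in $R$. Its residue fields are prime fields, so it is pictorsion. As a $k$-module, $R$ is generated by $1$ and the four sequences that vanish for $n<0$ and equal twice a fixed matrix unit for $n\geq0$.

Let $\sigma\in\Aut(k)$ be the shift, and let $e_n\in k$ be the indicator of $n$. Shifting identifies $\End_R(R\oplus e_{-1}R)$ with $R$, and transposition identifies $R$ with $R^\op$. Thus (C) holds for $\sigma$.

Let $M$ be a progenerator, given by an idempotent matrix over $R$. Then $e_n\End_R(M)\cong\mathrm{M}_{d_n}(\Q)$, where $d_n>0$ is the rank of the $n$-th component of this matrix. The rank of an idempotent integer matrix can be computed modulo $2$, so $d_n=2d_{-n}$ for large $n$. An anti-automorphism of type $\sigma$ would make $d_n$ constant. Hence (B) fails.
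\end{example}

\section{Counterexamples}\label{sec:counter}

In this section, we show that the pictorsion hypothesis is necessary. It is easy to write down one duality that fixes no progenerator. The difficulty is to make a ring all of whose dualities have this property.

The first lemma will control the type of a duality. It combines Brenner's use of five subspaces \cite{Br67} with Walker's modules of transfinite length \cite{Wa74}.

\begin{lem}\label{LM:rigid}
Let $B\neq0$ be a commutative ring and let $X\subseteq B$. There are a free $B$-module $W$ of rank at least $3$, which is f.g.\ if $X$ is finite, and linear maps $\iota_1,\dots,\iota_5:W\to W^2$ with images $U_1,\dots,U_5$, having the following property. Suppose that $\sigma\in\Aut(B)$, that $L$ is an invertible $B$-module, and that $\Theta:W^2\to L\otimes W^2$ is a $\sigma$-semilinear bijection with $\Theta(U_j)=L\otimes U_j$ for all $j$. Then $\sigma$ fixes $X$ pointwise.
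\end{lem}

\begin{proof}
Enlarging $X$, write $X=\{x_\alpha\}_{\alpha<\kappa}$ with an ordinal $\kappa\geq2$, finite if $X$ is finite. Let $W$ be free on the nonempty finite strictly decreasing sequences of ordinals below $\kappa$. Let $\delta\in\End_B(W)$ delete the last term of a sequence, sending one-term sequences to $0$. Let $\eta\in\End_B(W)$ multiply a sequence with last term $\alpha$ by $x_\alpha$. Define $\iota_1(w),\dots,\iota_5(w)$ to be
\[
(w,0),\quad(0,w),\quad(w,w),\quad(w,\delta w),\quad(w,\eta w).
\]
The conditions on $\Theta$ say that $\Theta=\theta\oplus\theta$, where $\theta:W\to L\otimes W$ commutes with $\delta$ and $\eta$.

Let $W_\alpha$ be the span of the sequences with last term at least $\alpha$. Then $W_0=W$, $W_{\alpha+1}=\delta W_\alpha$, and $W_\lambda=\bigcap_{\alpha<\lambda}W_\alpha$ for limit ordinals $\lambda$. By transfinite induction, $\theta(W_\alpha)=L\otimes W_\alpha$. For $\alpha<\kappa$, the module $W_\alpha/W_{\alpha+1}$ is free and nonzero, and $\eta$ acts on it as $x_\alpha$. It follows that $\sigma(x_\alpha)=x_\alpha$.
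\end{proof}

Let $B\subseteq A$ be commutative rings with $B$ connected, and put $H=\ker(\Pic B\to\Pic A)$. We shall use the following condition:
\begin{equation}\tag{$*$}
\text{there is $\ell\in H$ such that $\ell+2h$ has infinite order for every $h\in H$.}
\end{equation}

\begin{thm}\label{TH:construction}
Assume $(*)$ and let $X\subseteq B$. There is a ring $R$ with center $B$ such that:
\begin{enumerate}
\item[(i)] $R/N\cong B^{28}$ for an ideal $N$ with $N^3=0$, and $R$ is finite over $B$ if $A$ is finite over $B$ and $X$ is finite.
\item[(ii)] $R$ has a duality of type $\id_B$.
\item[(iii)] The type of every duality of $R$ fixes $X$ pointwise.
\item[(iv)] No duality of type $\id_B$ fixes a progenerator.
\end{enumerate}
\end{thm}

\begin{proof}
\Step{1} \emph{The ring.} Let $L$ represent $\ell$, and take $W,\iota_j,U_j$ from Lemma~\ref{LM:rigid}. Let $V$ consist of the $28$ symbols $s_i,t_i,m_i^1,\dots,m_i^5$ with $i\in\Z/4$; we call $i$ the \emph{level} of the symbol. We define a generalized matrix algebra $R=\bigoplus_{v,w\in V}R_{vw}$ over $B$, with $R_{vv}=B$ and the following off-diagonal components.
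\begin{enumerate}
\item[(R1)] $R_{s_is_{i+2}}=Y_i$, where $Y_0=Y_1=L$ and $Y_2=Y_3=B$.
\item[(R2)] For even $i$ and $1\leq j\leq5$,
\[
R_{s_im_i^j}=B^j,\qquad R_{m_i^jt_i}=W,\qquad R_{s_it_i}=W^2,
\]
with the product $(b_1,\dots,b_j)\cdot w=b_1\iota_j(w)$.
\item[(R3)] For even $i$ and $(u,v,w)=(m_i^1,m_i^2,m_{i+1}^3)$, we put $R_{uv}=R_{vw}=R_{uw}=A$. The product $R_{uv}\times R_{vw}\to R_{uw}$ is that of $A$.
\item[(R4)] For odd $i$, we use (R2) and (R3) with every pair of indices, and the order of the factors, reversed.
\end{enumerate}
All remaining off-diagonal components, and all remaining products of off-diagonal components, are zero.

A component that receives a nonzero product of off-diagonal elements is never a factor in such a product. So every triple product of off-diagonal elements vanishes, and $R$ is associative. Part (i) holds with $N=\bigoplus_{v\neq w}R_{vw}$. The nonzero components are faithful $B$-modules and they connect $V$, so $\Cent(R)=B$.

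Put $P_v=\bigoplus_wR_{vw}$. Then $\Hom_R(P_w,P_v)=R_{vw}$. Since $N$ is nilpotent, every object of $\rproj{R}$ is isomorphic to $\bigoplus_vM_v\otimes_BP_v$, with the $M_v\in\rproj{B}$ unique up to isomorphism.

\Step{2} \emph{The shape of a duality.} Let $D$ be a duality of type $\sigma$. The ring $\End_R(DP_v)$ is commutative and connected. Hence $DP_v\cong L_v\otimes P_{\pi v}$ for some $\pi v\in V$ and some invertible $B$-module $L_v$. The map $\pi$ is a permutation, as $DR$ is a progenerator. Thus $D$ gives $\sigma$-semilinear bijections
\begin{equation}\label{EQ:Dvw}
D_{vw}:R_{vw}\to L_w\otimes L_v^{-1}\otimes R_{\pi w,\pi v}
\end{equation}
satisfying $D_{uw}(xy)=D_{vw}(y)D_{uv}(x)$. Conversely, $B$-linear data of this kind give an isomorphism of $B$-algebras $R^\op\cong\End_R(\bigoplus_vL_v\otimes P_{\pi v})$, and hence a duality of type $\id_B$.

\Step{3} \emph{Proof of} (ii). Let $\pi$ raise levels by $1$. Take $L_v=L$ on level $2$ and $L_v=B$ on the other levels. For the components in (R1), we need $Y_i\cong L_{s_{i+2}}\otimes L_{s_i}^{-1}\otimes Y_{i+3}$, and this holds for all four $i$. The remaining components and their products are permuted by $(v,w)\mapsto(\pi w,\pi v)$. When $v$ and $w$ have the same level, let $D_{vw}$ be the identity. For the components $A$ joining different levels, choose $A$-bases $\lambda_v$ of $L_v\otimes A$ depending only on the level of $v$, which is possible since $\ell\in H$. Let $D_{vw}$ be multiplication by $\lambda_w\lambda_v^{-1}$. These maps reverse all products.

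\Step{4} \emph{Proof of} (iii). Let $D$ be arbitrary. The pairs $v\neq w$ for which both $R_{vw}$ and $R_{wv}$ are nonzero are exactly the pairs $\{s_i,s_{i+2}\}$. So $\pi s_i=s_{\pi i}$ for a permutation $\pi$ of $\Z/4$. The other symbols joined to $s_i$ are $m_i^1,\dots,m_i^5,t_i$, and the joining components are free of pairwise distinct ranks. By \eqref{EQ:Dvw}, we get $\pi m_i^j=m_{\pi i}^j$ and $\pi t_i=t_{\pi i}$.

Since $R_{s_it_i}\neq0$ exactly for even $i$, the permutation $\pi$ reverses parity. Since $m_a^2$ and $m_b^3$ are joined exactly when $b=a+1$, we have $\pi(i+1)=\pi(i)+1$. Therefore
\[
\pi(i)=i+\veps,\qquad\veps\in\{1,-1\}.
\]
The map $D_{s_0t_0}$ sends $U_j=R_{s_0m_0^j}R_{m_0^jt_0}$ onto $L_{t_0}\otimes L_{s_0}^{-1}\otimes U_j$ for each $j$. Now apply Lemma~\ref{LM:rigid}.

\Step{5} \emph{Proof of} (iv). Suppose $\sigma=\id_B$. Write $c_v=[L_v]$ and $c_i=c_{s_i}$. Taking determinants in \eqref{EQ:Dvw} for the components $B^j$ shows that $c_{m_i^j}-c_i$ is torsion.

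Let $(u,v,w)=(m_0^1,m_0^2,m_1^3)$ and put $\lambda=D_{vw}(1)\in L_w\otimes L_v^{-1}\otimes A$. Then $D_{uw}(a)=\lambda D_{uv}(a)$ for all $a\in A$. So multiplication by $\lambda$ is a bijection between invertible $A$-modules. This makes $\lambda$ an $A$-basis, and so $c_w-c_v\in H$. Consequently, $c_0-c_1$ lies in $H$ modulo torsion.

For the components in (R1), \eqref{EQ:Dvw} gives $c_{i+2}-c_i=[Y_i]-[Y_{i+2+\veps}]$. Hence $(c_2-c_0,\,c_3-c_1)$ equals $(\ell,0)$ if $\veps=1$, and $(0,\ell)$ if $\veps=-1$. In both cases,
\[
\gamma:=c_0-c_1+c_2-c_3=\veps\ell+2(c_0-c_1),
\]
and $\gamma$ has infinite order by $(*)$.

Suppose that $D$ fixes a progenerator $\bigoplus_vM_v\otimes P_v$. Each $M_v$ has constant positive rank. As $D$ is additive and $B$-linear, $D(M_v\otimes P_v)\cong M_v^*\otimes DP_v$, so $M_{\pi v}\cong M_v^*\otimes L_v$. Thus the four modules $M_{s_i}$ have the same rank $n>0$, and the classes $z_i$ of their determinants satisfy $z_i+z_{i+\veps}=nc_i$. The alternating sum of these equations is $0=n\gamma$, a contradiction.
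\end{proof}

\begin{thm}\label{TH:main}
The following are equivalent for a commutative ring $k$:
\begin{enumerate}
\item[(a)] $k$ is pictorsion.
\item[(b)] {\rm(C)}$\Rightarrow${\rm(B)} for every $k$-algebra $R$ with $R/\Jac(R)$ finite over $k$ and every $k$-linear $\sigma$.
\item[(c)] Every $k$-algebra that is finite modulo a nilpotent ideal, and is Morita equivalent over $k$ to its opposite, is Morita equivalent to a ring with an anti-automorphism.
\end{enumerate}
If $\Max(k)$ is noetherian, they are also equivalent to {\rm(b)} with $\sigma$ unrestricted.
\end{thm}

\begin{proof}
Theorem~\ref{TH:positive} gives (a)$\Rightarrow$(b), with $\sigma$ unrestricted when $\Max(k)$ is noetherian. The implication (b)$\Rightarrow$(c) is clear.

Suppose (a) fails. Then some finite commutative $k$-algebra $B$ has an invertible module $L$ of infinite order. Since $\Pic$ commutes with directed colimits, Zorn's Lemma gives an ideal that is maximal among those modulo which $L$ still has infinite order. After factoring it out, $B$ is connected.

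Let $A=\bigoplus_{n\in\Z}L^{\otimes n}$. We claim that $H=\Z[L]$. Clearly $[L]\in H$. Let $L'$ be invertible, and let $\sum_ne_n$ be an $A$-basis of $L'\otimes A$, with $e_n\in L'\otimes L^{\otimes n}$. The units of a Laurent polynomial ring over a field are monomials, so at each prime of $B$ exactly one $e_n$ is nonzero. The loci where the $e_n$ do not vanish are thus disjoint open sets covering $\operatorname{Spec}B$. By connectedness, one $e_n$ vanishes nowhere, so $[L']=-n[L]$.

Hence $(*)$ holds with $\ell=[L]$. Apply Theorem~\ref{TH:construction} with $X=B$. The resulting $k$-algebra has a $k$-linear duality, and none of its dualities fixes a progenerator. By Proposition~\ref{PR:criterion}, (c) fails.
\end{proof}

\section{Finite Algebras}\label{sec:finite}

The counterexample in Theorem~\ref{TH:main} has an infinitely generated radical. We show that this can be avoided when $k$ is finitely generated over $\Z$ or a field, but not in general.

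\subsection{Finitely Generated Base Rings}

Picard groups of affine curves over an algebraically closed field are divisible. So we obtain the indivisibility in $(*)$ from groups of units.

\begin{lem}\label{LM:units}
Let $k_1$ be a noetherian domain and let $I$ be a proper ideal. Let $a\in(k_1/I)^\times$, and assume that no positive power of $a$ lifts to $k_1^\times$. Choose $f\in k_1$ lifting $a+a^{-1}$, put $k_2=k_1[x]/(x^2-fx+1)$, and define a $k_1$-algebra map $\vphi:k_2\to k_1/I$ by $\vphi(x)=a$. If $G=\vphi(k_2^\times)/\vphi(k_1^\times)$ is f.g.\ modulo torsion, then the finite $k_1$-algebras
\[
B=k_1\times_{k_1/I}k_1\ \subseteq\ A=k_2\times_{k_1/I}k_1
\]
satisfy $(*)$, and $B$ is connected.
\end{lem}

\begin{proof}
Connectedness is clear. We have the exact Mayer--Vietoris sequence
\[
k_1^\times\times k_1^\times\to(k_1/I)^\times\xrightarrow{\partial}\Pic B\to\Pic k_1\times\Pic k_1
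\]
\cite[Ch.~IX, \S5]{Ba68}, and a compatible one for $A$. Comparing them gives $H\cap\operatorname{im}\partial\cong G$. Since $k_2$ is free of rank $2$ over $k_1$, the kernel of $\Pic k_1\to\Pic k_2$ is killed by $2$. Hence $2H\subseteq H\cap\operatorname{im}\partial$, and $H$ is f.g.\ modulo torsion. As $x$ is a unit, $\partial(a)$ lies in $H$, and it has infinite order. Choose $\ell\in H$ mapping to a member of a basis of $H$ modulo torsion.
\end{proof}

We shall use the unit theorems of Roquette and Rosenlicht; see \cite{Sam66}. The unit group of a f.g.\ domain over $\Z$ is f.g. The unit group of a f.g.\ domain over a field $F$ is f.g.\ modulo the units that are algebraic over $F$.

\begin{thm}\label{TH:finite}
Let $O$ be $\Z$ or a field. Put $d=1$ if $O$ is $\Z$ or is algebraic over a finite field, and $d=0$ otherwise. For a f.g.\ commutative $O$-algebra $k$, the following are equivalent:
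\begin{enumerate}
\item[(a)] $\dim k\leq d$.
\item[(b)] $k$ is pictorsion.
\item[(c)] {\rm(C)}$\Rightarrow${\rm(B)} for all finite $k$-algebras and all $\sigma$.
\end{enumerate}
If they fail, there is a finite $k$-algebra $R$ satisfying {\rm(C)} with $\sigma=\id$ such that no algebra Morita equivalent to $R$ over $O$ has an $O$-linear anti-automorphism.
\end{thm}

\begin{proof}
Lemma~\ref{LM:examples} and Theorem~\ref{TH:positive} give (a)$\Rightarrow$(b)$\Rightarrow$(c). Suppose $\dim k>d$. It is enough to find data as in Lemma~\ref{LM:units} with $k_1$ finite over $k$. Indeed, we can then apply Theorem~\ref{TH:construction} with $X$ a finite set generating $B$ as an $O$-algebra.

Assume first that $d=1$, and let $k_1$ be a quotient domain of $k$ of dimension at least $2$. The unit groups of $k_1$ and of its quotient domains are f.g.\ modulo torsion. So it suffices to find a prime $I$ such that $(k_1/I)^\times$ has larger rank than $k_1^\times$.

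If $k_1$ has characteristic $0$, then $k_1\otimes\Q$ is finite over a polynomial subring in at least one variable. It therefore has residue fields $E$ of arbitrarily large finite degree over $\Q$. The image of $k_1$ in $E$ contains an order, so its unit group has rank at least $[E:\Q]/2-1$ by Dirichlet's Theorem. If $k_1$ has positive characteristic, it is finite over a polynomial subring $F[t_1,\dots,t_n]$, with $F$ a field and $n\geq2$. Take $I$ over the prime $(t_2g-1,t_3,\dots,t_n)$, where $g\in F[t_1]$ has many distinct irreducible factors. Then $k_1/I$ contains $F[t_1,g^{-1}]$, whose unit group has large rank.

Now assume $d=0$. For a suitable finite extension $F$ of $O$, the ring $k\otimes_OF$ has a quotient domain $k_1$ with distinct maximal ideals $\fm,\fm'$, both having residue field $F$. Put $I=\fm\cap\fm'$, so that $k_1/I=F\times F$. The group $k_1^\times/F^\times$ is f.g., whereas $F^\times$ has infinite rank. Thus we can choose $a=(\lambda,1)$ such that no positive power of $a$ lifts to $k_1^\times$.

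It remains to check the condition on $G$. Since $f\equiv2$ modulo $\fm'$, exactly one prime of $k_2$ lies over $\fm'$. Every minimal prime of $k_2$ meets $k_1$ in $0$, and so is contained in that prime, by lying over. Choose a minimal prime $\mathfrak q$ in the kernel of the first component of $\vphi$. Then $\vphi$ factors through $k_2/\mathfrak q$. This domain has an $F$-point, so $F$ is algebraically closed in it. Hence $(k_2/\mathfrak q)^\times/F^\times$ is f.g., and so is $G$.
\end{proof}

\begin{cor}
A field $F$ is algebraic over a finite field if and only if {\rm(C)}$\Rightarrow${\rm(B)} for all f.g.\ $F$-algebras of Gelfand--Kirillov dimension at most $1$ and all $\sigma$.
\end{cor}

\begin{proof}
By \cite{SSW85}, such an algebra is, modulo its prime radical, finite over its center. That center is a f.g.\ $F$-algebra of dimension at most $1$. So Theorem~\ref{TH:positive} applies when $F$ is algebraic over a finite field. Otherwise, apply Theorem~\ref{TH:finite} to $k=F[t]$.
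\end{proof}

\subsection{General Base Rings}

The following ring is obtained by inverting prime elements, as in Claborn's work \cite{Cl66}.

\begin{lem}\label{LM:exotic-ring}
There is a one-dimensional Pr\"ufer domain $k$ with algebraically closed fraction field such that all units of all quotients of $k$ lift to $k^\times$, and $\Pic k$ is a nonzero $\Q$-vector space.
\end{lem}

\begin{proof}
Start with a countable Dedekind domain of characteristic $0$ having an ideal class of infinite order, such as $\Q[x,y]/(y^2-x^3+2)$. We use two operations on such a domain $k'$.

The first replaces $k'$ by its integral closure in a finite extension of its fraction field. The kernel of the induced map on class groups is torsion.

The second takes comaximal $a,b\in k'$ with $b\neq0$, and localizes $k'[x]$ at $a+bx$ and at all monic polynomials. The result is Dedekind, since every prime of height two contains a monic polynomial. The inverted elements are products of prime elements, so the class group is unchanged.

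Apply these operations countably many times, in an order that treats every polynomial and every comaximal pair arising on the way, and let $k$ be the union. It is a Pr\"ufer domain of dimension at most one, its fraction field is algebraically closed, and $\Pic k$ is not torsion. For comaximal $a,b\in k$, some $a+bx$ is a unit, so units lift. Finally, computing in the valuation rings $k_\fm$ shows that each nonzero f.g.\ fractional ideal $(a_1,\dots,a_r)$ has the unique $n$-th root $(a_1^{1/n},\dots,a_r^{1/n})$. This root is principal when the ideal is, so $\Pic k$ is uniquely divisible.
\end{proof}

Over this ring, f.g.\ torsion-free modules are projective. For $f\neq0$, the ring $k/fk$ is zero-dimensional, so every ideal class contains an ideal comaximal with $f$. As in Steinitz's Theorem, a projective module $E$ of rank $r>0$ is therefore isomorphic to $k^{r-1}\oplus\det E$. Every automorphism of $E/fE$ lifts to an automorphism of $E$, because it is a product of elementary and diagonal ones.

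\begin{thm}\label{TH:exotic}
The ring $k$ of Lemma~\ref{LM:exotic-ring} is not pictorsion, yet {\rm(C)}$\Rightarrow${\rm(B)} for all finite $k$-algebras and all $k$-linear $\sigma$.
\end{thm}

\begin{proof}
Let $R$ be a finite $k$-algebra with a $k$-linear duality $D$. Let $F$ be the fraction field of $k$, and let $S_1,\dots,S_t$ be the simple left modules of $R_F=R\otimes_kF$. A \emph{lattice} is a left $R$-module that is f.g.\ and torsion-free over $k$. Fix lattices $\Lambda_v$ spanning $S_v$, and put $r_v(P)=\dim_F(P\otimes_RS_v)$. Write $P\sim Q$ if $\mu_P=\mu_Q$, or equivalently, if $P$ and $Q$ are isomorphic at every maximal ideal of $k$.

For $P\sim Q$ and a lattice $\Lambda$, put
\[
\Delta(P,Q;\Lambda)=[\det(P\otimes_R\Lambda)]-[\det(Q\otimes_R\Lambda)]\in\Pic k,
\]
and let $\Delta_v(P,Q)=\Delta(P,Q;\Lambda_v)$. This class is additive on exact sequences of lattices. It depends only on $\Lambda_F$. Indeed, passing to a sublattice $\Lambda'$ of full rank multiplies the two determinants by the Fitting ideals of $P\otimes_R(\Lambda/\Lambda')$ and $Q\otimes_R(\Lambda/\Lambda')$, and these agree locally. Therefore
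\begin{equation}\label{EQ:det}
\Delta(P,Q;\Lambda)=\textstyle\sum_v[\Lambda_F:S_v]\,\Delta_v(P,Q).
\end{equation}

Let $\calO=\prod_v\End_k(\Lambda_v)$, with the natural map $\psi:R\to\calO$. The torsion submodule of $R$ is a direct summand over $k$, hence f.g. Choose $0\neq f\in k$ that kills it, such that $f\calO\subseteq\psi(R)$ and the block idempotents of $R_F$ lie in $R[1/f]$.

\Step{1} \emph{If $P\sim Q$ and all $\Delta_v(P,Q)$ vanish, then $P^N\cong Q^N$ for some $N\geq1$.} Apply Proposition~\ref{PR:power} over $k/f^2k$. After passing to powers, we get $h:P\to Q$ that is bijective modulo $f^2$. The modules $P\otimes_R\Lambda_v$ and $Q\otimes_R\Lambda_v$ are isomorphic, and automorphisms lift. So $h\otimes\calO$ is congruent modulo $f^2$ to an isomorphism. Since $f^2\calO\subseteq\psi(fR)$, we can add an element of $f\Hom_R(P,Q)$ to $h$ so that $h\otimes\calO$ becomes an isomorphism.

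The map $R[1/f]\to\calO[1/f]$ is onto with nilpotent kernel. So every simple quotient of $R$ is a quotient of $R/fR$ or of $\calO[1/f]$. Thus $h$ is bijective modulo every maximal ideal, and hence bijective.

\Step{2} The functor $P\mapsto\Hom_k(DP\otimes_R\Lambda_w,k)$ is covariant and $k$-linear, so it is given by tensoring with a lattice. By Morita theory, this lattice spans a simple module $S_v$, and $w=\pi v$ defines a permutation $\pi$. We get
\[
r_{\pi v}(DP)=r_v(P),\qquad\Delta_{\pi v}(DP,DQ)=-\Delta_v(P,Q).
\]
By Lemma~\ref{LM:linear-period}, there is an even $n>0$ with $\pi^n=1$ and $D^nR\sim R$. Then $M=\bigoplus_{i=0}^{n-1}D^iR$ satisfies $DM\sim M$. Write $r_v=r_v(M)>0$. For $P\sim M$, put
\[
x(P)=\bigl(\Delta_v(P,M)/r_v\bigr)_v\in(\Pic k)^t.
\]
Then $x(DP)=\phi x(P)+x(DM)$, where $(\phi x)_{\pi v}=-x_v$. As $\phi^n=1$, the vector
\[
\tau:=x(D^nM)=\textstyle\sum_{i=0}^{n-1}\phi^ix(DM)
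\]
is fixed by $\phi$.

\Step{3} \emph{The function $v\mapsto\tau_v$ is constant on each block of $R_F$.} Let $J=\Jac(R_F)$. It suffices to show $\tau_v=\tau_w$ when $J/J^2$ has an isotypic bimodule component $(S_v\otimes_FS_w^*)^m$ with $m>0$. Let $Y$ be the image of $\ker\psi$ in that component. It is an $(R,R)$-bimodule, f.g.\ and torsion-free over $k$.

For a progenerator $P$, put $P^\vee=\Hom_R(P,R)$. The same construction, applied to $\End_R(P)=P\otimes_RP^\vee$ and its simple modules $P\otimes_RS_v$ and $P\otimes_RS_w$, yields $P\otimes_RY\otimes_RP^\vee$. Let $M'=D^nM$. Since $\pi^n=1$, the isomorphism $\End_R(M)\to\End_R(M')$ induced by $D^n$ matches these simple modules. Hence
\[
M\otimes_RY\otimes_RM^\vee\cong M'\otimes_RY\otimes_RM'^\vee
\]
over $k$. Compare determinants by changing one factor at a time. For the left factor, apply \eqref{EQ:det} to $Y\otimes_RM^\vee$. For the right factor, apply it to the $k$-dual of $M'\otimes_RY$. This gives
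\[
0=mr_w\Delta_v(M',M)-mr_v\Delta_w(M',M),
\]
that is, $\tau_v=\tau_w$.

\Step{4} Let $C=\Cent(R)$, let $e$ be a block idempotent of $R_F$, and let $c\in\Pic k$. Represent $c$ by an ideal $\fa$ comaximal with $f$, and choose $z\in C$ mapping to $f^j(1-e)$ for some $j$. The ideal $\fn=\fa C+zC$ is invertible. Indeed, it is the unit ideal away from $V(\fa)$, and after inverting $f$ it becomes $\fa eC[1/f]\oplus(1-e)C[1/f]$.

The ring $C$ acts on $\Lambda_v$ through a homomorphism $C\to k$. This sends $\fn$ onto $\fa$ if $v$ belongs to the block $e$, and onto $k$ otherwise. So tensoring with $\fn$ preserves $\mu_P$, adds $c$ to the coordinates of $x(P)$ in that block, and leaves the others unchanged.

By Step 3, a product $\fn'$ of such ideals satisfies $x(P\otimes_C\fn')=x(P)-\tau/n$ for all $P\sim M$. The duality $D'P=DP\otimes_C\fn'$ has the same type as $D$, and
\[
x(D'^nM)=\textstyle\sum_{i=0}^{n-1}\phi^i\bigl(x(DM)-\tau/n\bigr)=0.
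\]
Thus $Q=\bigoplus_{i=0}^{n-1}D'^iM$ satisfies $D'Q\sim Q$ and $\Delta_v(D'Q,Q)=0$ for all $v$. By Step~1, $D'$ fixes a power of $Q$.
\end{proof}

\begin{remark}
It was necessary to change the duality in Step 4. Let $B$ be a finite commutative $k$-algebra with an invertible module $L$ of infinite order. A progenerator fixed by the duality $(P,Q)\mapsto(Q^*\otimes L,P^*)$ of $B\times B$ would satisfy $P\cong P\otimes L$, and taking determinants shows this to be impossible. Together with Theorem~\ref{TH:positive}, this proves that a commutative ring $k$ is pictorsion if and only if \emph{every} $k$-linear duality of every finite $k$-algebra fixes a progenerator.
\end{remark}

\section{Questions}\label{sec:questions}

Theorems~\ref{TH:finite} and~\ref{TH:exotic} stop short of describing all the base rings over which (C)$\Rightarrow$(B) for finite algebras. Two questions remain.

\begin{que}
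Is there a noetherian ring with the properties in Theorem~\ref{TH:exotic}?
\end{que}

\begin{que}
Suppose that $(*)$ fails for all inclusions $B\subseteq A$ of finite commutative $k$-algebras with $B$ connected. If a finite $k$-algebra is Morita equivalent over $k$ to its opposite, must it be Morita equivalent over $k$ to an algebra with a $k$-linear anti-automorphism? By Theorem~\ref{TH:construction}, this hypothesis on $k$ is necessary.
\end{que}

\end{document}
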